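\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\usepackage{epigraph}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\P{\mathbb P}
\def\NN{\mathcal N}
\def\LL{\mathcal L}
\def\WW{\mathcal W}
\def\conj{\operatorname{conj}}
\def\rk{\operatorname{rk}}
\def\sn{\operatorname{sn}}
\def\cn{\operatorname{cn}}
\def\dn{\operatorname{dn}}
\def\kk{\mathsf k}
\let\la\langle
\let\ra\rangle
\let\e\varepsilon
\let\ge\geqslant
\let\le\leqslant

\title[Counts of real rational curves beyond del Pezzo surfaces]
{Closed formulas for wall-crossing invariant counts of real rational curves beyond del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

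\begin{document}

\begin{abstract}
We compute in closed form the wall-crossing invariant sums of Welschinger invariants of real conic bundles with any number $n\ge4$ of singular fibers, and those of real rational elliptic surfaces. For conic bundles the answer comes from Picard's solution of the sixth Painlev\'e equation. It includes a closed formula for sums of Gromov--Witten invariants of the plane blown up at arbitrarily many points, and gives exact growth rates for $K^2<0$. We also show that every Welschinger invariant of a real rational surface with disconnected real locus is a sum over trees of products of invariants of anti-canonical degree $1$ and $2$.
\end{abstract}

\maketitle

\setlength\epigraphwidth{.5\textwidth}
\epigraph{Man muss immer umkehren.}{attributed to C.~G.~J.~Jacobi}

\section{Introduction}
In this paper a {\it real rational surface} is a smooth projective surface $X$ over $\R$ which is rational over $\C$ and has real points. The {\it degree} of a class $\beta\in H_2(X)$ is $m=-K\cdot\beta$. Other conventions are collected in Section \ref{conventions}.

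\subsection{Prologue}
The Welschinger invariant $W_X(\beta;l)$ is a signed count of real rational curves of class $\beta$ through $l$ pairs of conjugate points and $k=m-1-2l$ real points \cite{W}. It changes when $X$ crosses a wall of nodal surfaces. Finashin and Kharlamov \cite{Surgery} found that on del Pezzo surfaces with $K^2\le3$ certain signed sums of these numbers do not change, and they computed the sums in closed form. The problem of carrying this theory over to other real rational surfaces motivated their study of real lines on rational elliptic surfaces \cite{MW}. Recently \cite{Conic} they constructed such sums for surfaces with a conic bundle and obtained recursive relations for them. Recursions are also available for the individual complex and real invariants \cite{GP,HS,CZ,Br}.

Here we determine the sums explicitly. The formulas are uniform in $K^2$. To our knowledge, nothing of this kind was known for $K^2<0$, either over $\R$ or over $\C$.

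The ${\rm Pin}^-$ signs, and the idea of combining Brugall\'e's surgery formula with the open WDVV equations and with averaging over a Weyl group, are taken from \cite{Surgery}. The existence of invariant counts for conic bundles is due to \cite{Conic}. We obtain their invariance again along the way, in a normalization of our own, but do not claim it as new.

\subsection{On the disconnected side}
For vectors $\beta_0,\dots,\beta_l$ in a space with a symmetric bilinear form we put
$$
\tau(\beta_0,\dots,\beta_l)=\sum_T\ \prod_{\{i,j\}\in T}\beta_i\cdot\beta_j ,
$$
where $T$ runs over the trees with vertex set $\{0,\dots,l\}$ and $\{i,j\}$ over the edges of $T$. We say that a function $w$ on classes of positive degree obeys the {\it tree rule} if, for each $\beta$ of degree $m=m_0+2l$ with $m_0\in\{1,2\}$,
\begin{equation}\label{tree}
w(\beta)=\frac{m_0}{m}\sum_{\beta_0+\dots+\beta_l=\beta}\tau(\beta_0,\dots,\beta_l)\,w(\beta_0)\cdots w(\beta_l).
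\end{equation}
The sum is over ordered decompositions with $\deg\beta_0=m_0$ and $\deg\beta_i=2$ for $i\ge1$. Let
$$
w_X(\beta)=(-1)^lW_X(\beta;l),\qquad l=\lfloor (m-1)/2\rfloor .
$$
If $X_\R$ is disconnected, the invariants with $k\ge2$ vanish \cite{BP,Br}. So $w_X$ then records all the Welschinger invariants of $X$.

\begin{theorem}\label{disconnected}
Let $X$ be any real rational surface with disconnected $X_\R$. Then $w_X$ obeys the tree rule. Moreover, there is a root $\alpha\in H_+$ such that for every $\beta\in H_-$ of even degree $2l+2$
$$
w_X(\beta)=(-1)^{\beta^2/2}\,2^{\,l-2}\sum_{\gamma-\conj_*\gamma=\beta}(\alpha\cdot\gamma)^2N_\gamma ,
$$
where $N_\gamma$ is the genus zero Gromov--Witten invariant of the class $\gamma\in H_2(X)$.
\end{theorem}

The sign of these invariants was determined in \cite[Theorem 1.6]{Br}. For the minimal del Pezzo surfaces of degree $1$ and $2$, Cayley's formula turns \eqref{tree} into the closed formulas of \cite{Surgery}.

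\subsection{On the conic bundle side}
Fix $n\ge4$ and put $d=8-n$. Define integers $T_j$ by $T_0=2$, $T_1=2-d$, $T_{j+1}=(2-d)T_j-T_{j-1}$, and let
\begin{equation}\label{xP}
x=2^dq\prod_{j\ge1}(1+q^j)^{dT_j},\quad
P=\prod_{j\ge1}\Big(\frac{1+q^j}{1-q^j}\Big)^{T_j},\quad
\Delta_j=(1-q^j)^2+dq^j .
\end{equation}
After inverting the first series, we may regard
\begin{equation}\label{YU}
Y=P\Big(1+2d\sum_{j\ge1}\frac{q^j}{\Delta_j}\Big),\qquad
U=P^2\Big(2+8q\,\partial_q\log\prod_{j\ge1}(1+q^j)^4\Delta_j\Big)
\end{equation}
as power series in $x$.

\begin{theorem}\label{complex}
Consider a complex conic bundle over $\P^1$ with fiber class $F$ and $n\ge4$ singular fibers, so that $K^2=d$. For example, take the plane blown up at $n+1$ general points. Then, for any root $\alpha$ orthogonal to $F$,
$$
\sum_{\deg\beta=1}N_\beta\,x^{\beta\cdot F}=d\,U+4(4-d)Y^2,\qquad
\frac12\sum_{\deg\beta=1}(\alpha\cdot\beta)^2N_\beta\,x^{\beta\cdot F}=U .
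$$
\end{theorem}

\begin{table}[h!]
\caption{The coefficients of $1,\,x,\,x^2$}\label{values}
\begin{tabular}{c|c|c|c}
\hline
$K^2$&$Y$&$U/2$&$d\,U+4(4-d)Y^2$\\
\hline
$3$&$1,\ \frac12,\ 0$&$1,\ 2,\ 0$&$10,\ 16,\ 1$\\
$2$&$1,\ 1,\ 0$&$1,\ 4,\ 1$&$12,\ 32,\ 12$\\
$1$&$1,\ 2,\ 1$&$1,\ 8,\ 12$&$14,\ 64,\ 96$\\
$0$&$1,\ 4,\ 12$&$1,\ 16,\ 96$&$16,\ 128,\ 640$\\
$-1$&$1,\ 8,\ 96$&$1,\ 32,\ 640$&$18,\ 256,\ 3840$\\
$-2$&$1,\ 16,\ 640$&$1,\ 64,\ 3840$&$20,\ 512,\ 21504$\\
\hline
\end{tabular}
\end{table}

A homomorphism $\e:H_-\to\{\pm1\}$ will be called a {\it Pin character} if
$$
\e(\gamma-\conj_*\gamma)=(-1)^{\gamma\cdot(\gamma+\conj_*\gamma)}\quad\text{for all }\gamma\in H_2(X).
$$
A ${\rm Pin}^-$-structure on $X_\R$ with quadratic function $\mathfrak q$ gives the Pin character $\e(\beta)=i^{\,\mathfrak q(\Upsilon\beta)+\beta^2}$, where $\Upsilon:H_-\to H_1(X_\R;\Z/2)$ is the Viro homomorphism.

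Let $X$ be a real conic bundle and $\e$ a Pin character with $\e(F)=1$. If both components of a singular fiber are real, then $\e$ takes the same value on them. Let $\nu$ be the sum of these values over all such fibers. On each $X$ one can choose $\e$ with $\nu=0$ if $n$ is even and $\nu=1$ if $n$ is odd. We put
$$
\NN(m,e)=\sum_{\deg\beta=m,\ \beta\cdot F=2e}\e(\beta)\,w_X(\beta).
$$

\begin{theorem}\label{real}
Let $X$ be a real conic bundle with $n\ge4$ singular fibers, and assume that $|\nu|\le n-4$. Then, whatever the topology of $X_\R$,
$$
\sum_e\NN(1,e)\,x^e=2\nu\,Y,\qquad \sum_e\NN(2,e)\,x^e=\tfrac12\,U,
$$
and $\NN$ obeys the tree rule for the product $(m,e)\cdot(m',e')=me'+m'e-d\,ee'$. The analogous sums with $\beta\cdot F$ odd, or with $k\ge2$ real points, vanish.
\end{theorem}

For a minimal conic bundle $H_-$ has rank $2$, and each sum has at most one term. Thus Theorems \ref{disconnected} and \ref{real} give all Welschinger invariants of all minimal real conic bundles with disconnected real locus.

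\begin{cor}\label{growth}
Let $n\ge9$, define $\lambda>1$ by $\lambda+\lambda^{-1}=n-6$, and put
$$
\rho_n=2^{\,n-8}\lambda^2\prod_{j\ge1}(1+\lambda^{-2j})^{(n-8)(\lambda^j+\lambda^{-j})} .
$$
Then
$$
\limsup_{e\to\infty}\Big(\sum_{\deg\beta=1,\ \beta\cdot F=e}N_\beta\Big)^{1/e}
=\limsup_{e\to\infty}\NN(2,e)^{1/e}=\rho_n .
$$
\end{cor}

For instance, $\rho_9\approx26.16$. For a generic real tame almost complex structure, $\NN(2,e)$ is a lower bound for the number of real rational curves of degree $2$ with $\beta\cdot F=2e$ through a real point. As a function of $\beta\cdot F$, its growth rate is the square root of the complex rate above.

\subsection{On the elliptic side}
Let $X$ be the blow-up of a real del Pezzo surface of degree $1$ at a real point, with exceptional class $O$. This includes the real rational elliptic surfaces studied in \cite{MW}. With $F=-K$ we have $H_-=\la F,O\ra\oplus\Lambda$, where $\Lambda$ is one of $E_8$, $E_7$, $D_6$, $D_4\oplus A_1$, $D_4$, or $jA_1$ with $0\le j\le4$ (see \cite{MW}).

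Choose a character $\e:H_-\to\{\pm1\}$ with $\e(O)=1$, $\e(F)=-1$, and $\e=-1$ on some $\rk\Lambda$ pairwise orthogonal roots of $\Lambda$. The last condition holds if $\e=-1$ on a system of simple roots, such as the oval- and bridge-classes of \cite{MW}. Indeed, the highest root of a component has odd height, and the roots orthogonal to it are generated by simple roots and form a system from the same list. Put
$$
\NN(m,h)=\sum_{\deg\beta=m,\ \beta\cdot O=h}\e(\beta)\,w_X(\beta),\quad
\theta=\sum_{j\in\Z}q^{j^2},\quad \eta=q^{1/12}\prod_{j\ge1}(1-q^{2j}).
$$

\begin{theorem}\label{elliptic}
For each topological type of $X_\R$,
$$
\sum_h\NN(1,h)\,q^{h+\frac12}=\frac{\theta^4}{\eta^6},\qquad
\sum_h\NN(2,h)\,q^{h+1}=\frac{30}{\eta^{12}}\sum_{j\ge1}j\sigma_3(j)\,q^{2j},
$$
and $\NN$ obeys the tree rule for the product $(m,h)\cdot(m',h')=mm'+mh'+m'h$. The analogous sums with $k\ge2$ real points vanish. If $X$ is an elliptic surface with irreducible fibers, then its real lines $L$ (that is, its real sections) satisfy
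$$
\sum_L\e(L)\,q^{L\cdot O+1}=\theta^{\,\rk\Lambda}.
$$
\end{theorem}

\subsection{Plan of the paper}
In Section \ref{prelim} we transfer all counts to one real surface and recall the WDVV equations. In Section \ref{trees} we identify the real counts with second moments of the complex ones, derive the tree rule, and prove Theorem \ref{disconnected}. Section \ref{picard} reduces the case of conic bundles to an ordinary differential equation and solves it. Theorems \ref{complex}, \ref{real} and Corollary \ref{growth} are proved in Section \ref{proofs}, and Theorem \ref{elliptic} in Section \ref{ell}. The concluding remarks contain numerical checks and indicate what is left open.

\subsection{Notation and conventions}\label{conventions}
Homology has integer coefficients, and $H_\pm=\ker(1\mp\conj_*)\subset H_2(X)$. The classes of real curves lie in $H_-$. We use Welschinger's original sign, given by the parity of the number of all solitary nodes. For $k=0$ the curves on all components of $X_\R$ are counted. By \cite[Theorem 1.3]{Br}, $W_X(\beta;l)$ does not depend on the distribution of the real points among the components. We set $N_\beta=0$ if $m\le0$, and $W_X(\beta;l)=0$ if $k<0$. Roots are defined in Section \ref{split}.

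\section{Preliminaries}\label{prelim}

\subsection{The split surface}\label{split}
Let $X_n$, $n\ge4$, be $\P^1\times\P^1$ with its standard real structure, blown up at $n$ general real points. We write $W$ for $W_{X_n}$. The lattice $H=H_2(X_n)$ has a basis formed by the two rulings $F,F'$ and the exceptional classes $E_i$. The vectors $e_i=E_i-\frac12F$ satisfy $e_i\cdot e_j=-\delta_{ij}$.

The Weyl group $\WW$ is generated by the reflections $s_\alpha(\beta)=\beta+(\beta\cdot\alpha)\alpha$ in $F-F'$, $e_1+e_2$ and $e_i-e_{i+1}$. By a {\it root} we mean an image of one of these classes under $\WW$. The lattice $\la K,F\ra^\perp$ is $D_n$, with roots $\pm e_i\pm e_j$.

An element of $\WW$ presents the same surface as another blow-up at real points. Hence $N_\beta$ and $W(\beta;l)$ are $\WW$-invariant. They equal $1$ on exceptional classes. By adjunction and positivity of intersections, they vanish unless $\beta^2\ge m-2$ and $\beta\cdot F\ge0$.

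A {\it marking} of a rational surface $X$ with $K^2=8-n$ is an identification $H_2(X)=H$ induced by a complex deformation of $X$ to such a blow-up. Any two markings differ by an element of $\WW$ (see \cite{DO}).

\subsection{Changing the real structure}
The following statement is a form of \cite[Theorem 1.8]{Br}.

\begin{proposition}\label{surgery}
Let $X$ be a marked real rational surface with $K^2=8-n\le4$. There are pairwise orthogonal roots $\alpha_1,\dots,\alpha_r$ such that $\conj_*=-s_{\alpha_1}\cdots s_{\alpha_r}$ and, for $\beta\in H_-$,
\begin{equation}\label{surg}
W_X(\beta;l)=\sum_{j\in\Z^r}(-1)^{j_1+\dots+j_r}\,W(\beta+j_1\alpha_1+\dots+j_r\alpha_r;l).
\end{equation}
If $X_\R$ is disconnected, then for a suitable marking $e_1\pm e_2$ and $e_3\pm e_4$ are among the $\alpha_i$.
\end{proposition}

\begin{proof}
Consider a surgery along a real Lagrangian sphere of class $\alpha$ which increases $\chi(X_\R)$ by $2$. It composes $\conj_*$ with $s_\alpha$. By \cite[Theorem 2.1]{Br}, the new invariant of $\beta$ is the alternating sum of the old invariants of $\beta+j\alpha$, $j\in\Z$. The class $\alpha$ is anti-invariant before the surgery and invariant after it, so the classes in a chain of such surgeries are pairwise orthogonal.

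Up to deformation, $X$ is a real blow-up of $\P^2$, of a quadric, of a minimal conic bundle with $j\ge2$ spheres, or of a minimal del Pezzo surface of degree $2$ or $1$ \cite{DK}. The real locus is disconnected in the last three cases, and then $K^2\le4$ automatically. The position of the real blown-up points does not affect the invariants \cite[Theorem 1.3]{Br}. All these surfaces are reached from $X_n$ by the following surgeries.

One surgery turns a hyperboloid into an ellipsoid, and one replaces two real blown-up points by a conjugate pair. A conic bundle $y_1^2+y_2^2=f(t)$ with $f>0$ of degree $2j$ is a ruled surface blown up at $j$ conjugate pairs, which uses the roots $e_{2i-1}-e_{2i}$. Letting the zeros of $f$ become real in pairs, we get the conic bundle with $j$ spheres. The $j$ new roots lie in $D_{2j}$ and are orthogonal to the old ones, so they are $e_{2i-1}+e_{2i}$. Finally, the birth of a sphere leads from the conic bundle with $3$ spheres to the minimal del Pezzo surface of degree $2$, and from the blow-up of the latter at a real point to that of degree $1$.
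\end{proof}

We call $\alpha_1,\dots,\alpha_r$ the {\it frame} of $X$. It is a basis of $H_+\otimes\Q$, and so it is orthogonal to all real divisor classes.

\subsection{Characters and cancellation}

\begin{lemma}\label{pin}
Pin characters exist. They are exactly the restrictions to $H_-$ of the characters $z:H\to\{\pm1\}$ which equal $-1$ on the frame.
\end{lemma}

\begin{proof}
Each character of $H_-$ extends to a character $z:H\to\C^*$ with $z(\alpha_i)=-1$. Since $\gamma+\conj_*\gamma=-\sum(\gamma\cdot\alpha_i)\alpha_i$, every such $z$ satisfies
$$
z(\gamma)^2=z(\gamma-\conj_*\gamma)\,(-1)^{\gamma\cdot(\gamma+\conj_*\gamma)}.
$$
This gives the second claim. It also shows that $z=\pm1$ on $H_+$. As $H_+$ is a direct summand of $H$, the restriction $z|_{H_+}$ has an extension with values $\pm1$.
\end{proof}

\begin{lemma}\label{cancel}
Let $\alpha_1,\dots,\alpha_r$ be pairwise orthogonal roots and $z$ a character with $z(\alpha_i)=-1$. Let $c$ be a set of classes stable under adding $\pm\alpha_i$, and $f$ a summable function on $c$ invariant under all $s_{\alpha_i}$. Then
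$$
\sum_{\beta\in c}z(\beta)f(\beta)=\sum_{\beta\in c,\ \beta\perp\alpha_1,\dots,\alpha_r}z(\beta)\sum_{j\in\Z^r}(-1)^{j_1+\dots+j_r}f\Big(\beta+\sum j_i\alpha_i\Big).
$$
\end{lemma}

\begin{proof}
If some $\beta\cdot\alpha_i$ is odd, take the least such $i$. The terms of $\beta$ and $s_{\alpha_i}\beta$ then cancel. Each of the remaining classes is uniquely the sum of a class orthogonal to all $\alpha_i$ and an integer combination of the $\alpha_i$.
\end{proof}

Suppose that a negative definite sublattice $R\subset K^\perp$ contains the frame of $X$, and that $z=-1$ on the frame. Then \eqref{surg} and Lemma \ref{cancel} give, for every coset $c\in H/R$, the equality of finite sums
\begin{equation}\label{transfer}
\sum_{\beta\in c\cap H_-}z(\beta)\,W_X(\beta;l)=\sum_{\beta\in c}z(\beta)\,W(\beta;l).
\end{equation}

\subsection{The WDVV equations}
Consider the potentials of $X_n$,
$$
\Phi=\sum_\beta N_\beta\,Q^{2\beta}\frac{s^{m-1}}{(m-1)!},\qquad
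\Omega=-2\sum_{\beta,\,l}W(\beta;l)\,Q^\beta\,\frac{(-s/2)^l\,t^k}{l!\,k!}.
$$
For $a\in H\otimes\Q$ let $\partial_aQ^\beta=\frac12(a\cdot\beta)Q^\beta$. Subscripts $a$, $s$, $t$ stand for derivatives. Let $\la f,g\ra=\sum f_{a_i}g_{a^i}$, where $\{a_i\}$ and $\{a^i\}$ are dual bases.

The WDVV equations \cite{KM,GP} say that the expression
\begin{equation}\label{wdvv}
[a,b\,|\,a',b']=(a\cdot b)\Phi_{a'b's}+(a'\cdot b')\Phi_{abs}+\la\Phi_{ab},\Phi_{a'b'}\ra
\end{equation}
is symmetric in its four arguments. We also need one of Solomon's real relations, proved by Chen. It is the third relation of \cite[Theorem 1.1]{Ch}, stated for Welschinger's signs in \cite[Theorem 1]{CZ}. In terms of $\Phi$ and $\Omega$, and extended by linearity, it reads
\begin{equation}\label{open}
(a\cdot b)\,\Omega_{hs}+\la\Phi_{ab},\Omega_h\ra+\Omega_{ab}\Omega_{ht}
=\la\Phi_{ah},\Omega_b\ra+\Omega_{ah}\Omega_{bt}\qquad\text{if } a\cdot h=0 .
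\end{equation}

\section{The tree rule}\label{trees}

\subsection{Admissible pairs}
Let $R\subset K^\perp$ be a primitive negative definite sublattice and $z:H\to\{\pm1\}$ a character. We call $(R,z)$ {\it admissible} if, after a change of marking,
\begin{enumerate}
\item $R$ contains the four roots $e_1\pm e_2$, $e_3\pm e_4$, and $z=-1$ on each of them;
\item $R\otimes\Q$ is spanned by $\alpha=e_1-e_2$ and by roots orthogonal to $\alpha$.
\end{enumerate}
By primitivity, $R$ contains the lattice $D_4$ with roots $\pm e_i\pm e_j$, $i<j\le4$. We multiply cosets $c\in H/R$ by means of their orthogonal projections to $R^\perp\otimes\Q$. For $c$ of degree $m$ we put
$$
w(c)=(-1)^l\sum_{\beta\in c}z(\beta)W(\beta;l),\qquad l=\lfloor(m-1)/2\rfloor .
$$

\begin{theorem}\label{general}
Let $(R,z)$ be admissible. Then:
\begin{enumerate}
\item $\sum_{\beta\in c}z(\beta)W(\beta;l)=0$ whenever $k\ge2$;
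\item $w(c)=2^{\,l-2}\sum_{2\gamma\in c}(\alpha\cdot\gamma)^2N_\gamma$ if $c$ has degree $2l+2$;
\item $w$ obeys the tree rule.
\end{enumerate}
\end{theorem}

\subsection{Specialization}\label{special}
Average a K\"ahler class of $X_n$ over the finite group generated by the reflections in the roots of $R$. We get a class $\omega\perp R$. By Gromov compactness and $\WW$-invariance, the classes that occur in $\Phi$ and $\Omega$ have positive $\omega$-area, and only finitely many of them have area below a given bound. We work with series in $Q$, with coefficients in $\Q[s,t]$, which have this finiteness property. On them the maps
$$
\pi_0:Q^\beta\mapsto z(\beta)\,Q^{\beta\bmod D_4},\qquad \pi:Q^\beta\mapsto z(\beta)\,Q^{\beta\bmod R}
$$
are well-defined ring homomorphisms, and $\pi$ factors through $\pi_0$. Their targets are integral domains, as one sees from the terms of least area.

Since $z(2\beta)=1$, the character $z$ does not affect the images of $\Phi$ and its derivatives. The Weyl group of $D_4$ acts irreducibly and contains $-1$. Therefore, for $a,b,b'\in D_4$,
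\begin{equation}\label{sym}
\pi_0\Phi_a=\pi_0\Phi_{abb'}=0,\qquad \pi_0\Phi_{ab}=(a\cdot b)\,u_0,\qquad\text{where } u_0=-\tfrac12\pi_0\Phi_{\alpha\alpha}.
\end{equation}
Interchanging $e_3$ and $e_4$ if necessary, we may assume that $z=1$ on $e_1\pm e_3$ and $e_2\pm e_4$. The reflections in these four roots preserve $z$, and their product is $-1$ on $D_4$. Hence
\begin{equation}\label{symO}
\pi_0\Omega_a=0\quad\text{for } a\in D_4 .
\end{equation}
Finally, $\Phi$ and $\Phi_{\alpha\alpha}$ are invariant under the reflections in the roots of condition (2). So
\begin{equation}\label{symR}
\pi\Phi_a=\pi\Phi_{\alpha\alpha a}=0\quad\text{for } a\in R .
\end{equation}

\subsection{Proof of Theorem \ref{general}}
Take $a,b\in D_4$ and $h\perp D_4$, and apply $\pi_0$ to \eqref{open}. By \eqref{sym}, the bracket on the left becomes $(a\cdot b)\la u_0,\pi_0\Omega_h\ra$, and the bracket on the right becomes $(u_0)_h\,\pi_0\Omega_{ab}$. The last term vanishes by \eqref{symO}. Thus
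\begin{equation}\label{key}
(a\cdot b)\big(\pi_0\Omega_{hs}+\la u_0,\pi_0\Omega_h\ra\big)=\pi_0\Omega_{ab}\cdot(u_0-\pi_0\Omega_t)_h .
\end{equation}

Let $a=e_1+e_2$ and $b=e_1-e_2$, so that the left side is zero. We claim that $\pi_0\Omega_{ab}\ne0$. The only classes in $E_1+D_4$ with $\beta^2\ge-1$ are $E_i$ and $F-E_i$, $i\le4$. The number $(a\cdot\beta)(b\cdot\beta)$ is $1$ for $i=1$, is $-1$ for $i=2$, and is $0$ otherwise. Moreover,
$$
z(E_1)=z(F-E_1)=-z(E_2)=-z(F-E_2).
$$
So the four non-zero contributions to the coefficient of this coset have the same sign, which proves the claim.

It follows that $(u_0-\pi_0\Omega_t)_h=0$. We take $h=K$. All monomials have positive degree, so $\pi_0\Omega_t=u_0$, and hence
\begin{equation}\label{Vu}
\pi\Omega_t=u,\qquad\text{where } u=-\tfrac12\pi\Phi_{\alpha\alpha}.
\end{equation}
Since $u$ does not depend on $t$, this gives (1). Comparing coefficients gives (2).

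Now take $a=b$ in \eqref{key}, and pass from $\pi_0$ to $\pi$. By \eqref{symR}, the directions in $R$ drop out of the bracket. From now on brackets of specialized series are taken in $R^\perp\otimes\Q$. We obtain
\begin{equation}\label{transport}
\LL(\pi\Omega_h)=0\quad\text{for } h\perp R,\qquad\text{where } \LL=\partial_s+\la u,\,\cdot\,\ra .
\end{equation}
Differentiation in $t$ gives $\LL u_h=0$. Since $\LL u_h=(u_s+\frac12\la u,u\ra)_h$, we also have
\begin{equation}\label{eikonal}
2u_s+\la u,u\ra=0 .
\end{equation}

For a coset $c$ put $\Psi_c=Q^c\exp(-\frac s2u_c)$, where $u_c$ is the derivative along the projection of $c$. We have $\LL Q^c=\frac12u_cQ^c$ and $\LL u_c=0$, so $\LL\Psi_c=0$. A series killed by $\LL$ is determined by its value at $s=0$. Therefore it is obtained from that value by the substitution $Q^c\mapsto\Psi_c$.

Apply this to $u_c$. As $u|_{s=0}=-2\sum_{\deg c'=2}w(c')Q^{c'}$, we get
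$$
\Psi_c=Q^c\exp\Big(\frac s2\sum_{\deg c'=2}(c\cdot c')\,w(c')\,\Psi_{c'}\Big).
$$
This is the functional equation for labeled rooted trees, so
$$
\Psi_{c_0}=\sum_{l\ge0}\frac{(s/2)^l}{l!}\sum_{\deg c_1=\dots=\deg c_l=2}\tau(c_0,\dots,c_l)\,w(c_1)\cdots w(c_l)\,Q^{c_0+\dots+c_l}.
$$
The same substitution applied to $\pi\Omega_K$ gives
$$
\sum_c m\,w(c)\,Q^c\,\frac{(s/2)^l}{l!}\,t^k=\sum_{m_0=1,2}\ \sum_{\deg c_0=m_0}m_0\,w(c_0)\,t^{m_0-1}\,\Psi_{c_0},
$$
which is \eqref{tree}. \qed

\subsection{Proof of Theorem \ref{disconnected}}
Take $R=H_+$ and $z$ as in Lemma \ref{pin}. This pair is admissible by Proposition \ref{surgery}. A coset $c$ contains at most one $\beta\in H_-$, and such a $\beta$ is the projection of $c$. By \eqref{transfer}, $w(c)=z(\beta)w_X(\beta)$ if $\beta$ exists, and $w(c)=0$ otherwise. Since $z$ is a character, $w_X$ obeys the tree rule.

The condition $2\gamma\in\beta+H_+$ means that $\gamma-\conj_*\gamma=\beta$. In that case $z(\beta)=(-1)^{\gamma\cdot(\gamma+\conj_*\gamma)}=(-1)^{\beta^2/2}$. So Theorem \ref{general}(2) gives the second claim. \qed

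\subsection{Admissible pairs of corank two}
Suppose that $R^\perp\otimes\Q$ has a basis $F,G$ with $F^2=G^2=0$ and $F\cdot G=2$. Then $\la f,g\ra=\frac12(f_Fg_G+f_Gg_F)$. Let $N$, $M$, $u$, $Z$ denote the values of $\pi\Phi$, $\pi\Phi_s$, $u$, $\pi\Omega$ at $s=t=0$. In particular,
\begin{equation}\label{Zu}
Z=-2\sum_{\deg c=1}w(c)Q^c,\qquad u=-2\sum_{\deg c=2}w(c)Q^c .
\end{equation}

\begin{lemma}\label{null}
Put $A=N_{FFF}$, $B=N_{GGG}$ and $p=N_{FG}-4u$. Then
$$
AB=p_Fp_G,\qquad Au_{GG}=p_Gu_{FF},\qquad AZ_{GG}=p_GZ_{FF}.
$$
\end{lemma}

\begin{proof}
For $a,b\perp R$, the equation $[\alpha,\alpha\,|\,a,b]=[\alpha,a\,|\,\alpha,b]$ specializes, by \eqref{sym} and \eqref{symR}, to
$$
M_{ab}+(a\cdot b)u_s+\la u,N_{ab}\ra=u_au_b .
$$
By \eqref{eikonal}, $2u_s=-u_Fu_G$. Hence
$$
M_{FF}=u_F^2-\tfrac12(Au_G+N_{FFG}u_F),\qquad
M_{FG}=2u_Fu_G-\tfrac12(N_{FFG}u_G+N_{FGG}u_F).
$$
The identity $(M_{FF})_G=(M_{FG})_F$ reduces to the second formula. The equation $[F,F\,|\,G,G]=[F,G\,|\,F,G]$ reads $AB=N_{FFG}N_{FGG}+8M_{FG}$, which is the first one.

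Next, \eqref{open} with $(a,b,h)=(F,G,F)$ and \eqref{Vu} give
$$
2\pi\Omega_{Fs}+\la N_{FG},Z_F\ra+Z_{FG}u_F=\la N_{FF},Z_G\ra+Z_{FF}u_G
$$
at $s=t=0$. By \eqref{transport}, $2\pi\Omega_{Fs}=-u_FZ_{FG}-u_GZ_{FF}$. Substitution gives the third formula.
\end{proof}

\section{Conic bundles and Picard's solution of Painlev\'e VI}\label{picard}

\subsection{Initial terms}
In this section $R=D_n$. We put $\delta=d/4$ and $G=-K-\delta F$, so that $G^2=0$ and $F\cdot G=2$. We fix any $z$ for which $(D_n,z)$ is admissible. The series $N$ and $u$ do not depend on this choice.

In a series all of whose monomials have the same degree $m$, we replace $Q^c$ by $x^{c\cdot F/2}$. Then $\partial_F=x\,\partial_x$, which we denote by a prime, and $\partial_G=\frac m2-\delta\partial_F$. Here $m=2$ for $N$ and $u$, and $m=1$ for $Z$. The two sums in Theorem \ref{complex} are $N$ and $-u$. The second one does not depend on $\alpha$, since all roots of $D_n$ are equivalent.

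The classes of degree $1$ with $\beta^2\ge-1$ and $\beta\cdot F\in\{0,1\}$ are the $2n$ components of singular fibers and $2^{n-1}$ exceptional sections. For half of these sections $(\alpha\cdot\beta)^2=1$, and for the others it is $0$. So, in the variable $\xi=2^{-d}x$,
$$
N=2n+128\xi+\dots,\quad u=-2-32\xi-\dots,\quad A=128\xi+\dots,\quad p=8+\dots
$$
Let $r=\sqrt{p_G/A}=\frac14\xi^{-1/2}(1+O(\xi))$. It has degree $0$, so $r_G=-\delta r'$. Lemma \ref{null} becomes
\begin{equation}\label{wave}
B=r^2p_F,\qquad u_{GG}=r^2u_{FF},\qquad Z_{GG}=r^2Z_{FF}.
\end{equation}

\subsection{An ordinary differential equation}
Put $a_1=p_G/r$ and $a_2=rp_F$, so that $A=a_1/r$ and $B=ra_2$. By the definition of $p$,
$$
\begin{aligned}
4u_{FF}&=A_G-p_{FF}=r^{-1}\big((a_1)_G-(a_2)_F\big)+r^{-2}(a_2r_F-a_1r_G),\\
4u_{GG}&=B_F-p_{GG}=-r\big((a_1)_G-(a_2)_F\big)+(a_2r_F-a_1r_G).
\end{aligned}
$$
So \eqref{wave} forces $(a_1)_G=(a_2)_F$. Since $\partial_G+\delta\partial_F=1$ in degree $2$, the series $\mu=a_2+\delta a_1$ satisfies $\mu_F=a_1$ and $\mu_G=a_2$. We also get
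\begin{equation}\label{u2}
4u''=\mu\,r'/r^2 .
\end{equation}

The series $v_\pm=\frac12(p\pm\mu)=4+O(\xi^{1/2})$ satisfy $(v_\pm)_G=\pm r(v_\pm)_F$, that is,
\begin{equation}\label{vpm}
v_\pm'=v_\pm/(\delta\pm r).
\end{equation}
Write $v_\pm=\kappa e^{\pm\sigma/2}$. Then
\begin{equation}\label{sk}
\sigma'=\frac{2r}{r^2-\delta^2},\qquad \frac{\kappa'}\kappa=-\frac{\delta}{r^2-\delta^2}.
\end{equation}
Thus $\kappa=4+\dots$, $\sigma=16\,\xi^{1/2}+\dots$ and $r=4/\sigma+\dots$. We take $\sigma$ as the new variable and denote $d/d\sigma$ by a dot. Let
$$
a=\sinh\frac\sigma2,\quad b=\cosh\frac\sigma2,\quad r=\delta e^{2\varphi},\quad
C=\cosh2\varphi,\quad S=\sinh2\varphi,\quad g=2a\dot\varphi .
$$
The combinations
$$
\dot\varphi=\frac{\dot r}{2r},\quad \frac CS=\frac{r^2+\delta^2}{r^2-\delta^2},\quad
\frac1S=\frac{2\delta r}{r^2-\delta^2},\quad 2\delta C=r+\frac{\delta^2}r
$$
make sense also for $\delta=0$, and only these occur in the next statement.

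\begin{proposition}\label{ode}
We have
\begin{gather}
\ddot g-\tfrac14g=\dot\varphi\,(2C\dot g+g)/S,\label{third}\\
u=\kappa\,(Cg+2\dot g)/S,\qquad N=4\delta\kappa\,(Ca+b)+12\delta u .\label{uN}
\end{gather}
For $Z=\kappa^{1/2}f$, the last equation in \eqref{wave} is equivalent to
\begin{equation}\label{feq}
\ddot f-\tfrac1{16}f=\dot\varphi\,(2C\dot f-\tfrac12f)/S .
\end{equation}
\end{proposition}

\begin{proof}
Let $\Delta=r^2-\delta^2$. Since $\mu=2\kappa a$, equation \eqref{u2} says that
\begin{equation}\label{u2g}
u''=\kappa g/\Delta .
\end{equation}
The equation $u_{GG}=r^2u''$ now reads $u-2\delta u'=\Delta u''=\kappa g$. Differentiating it and using \eqref{sk} and \eqref{u2g}, we find $u'=\kappa(2r\dot g+\delta g)/\Delta$. This gives the formula for $u$. One more differentiation gives
$$
(2r\partial_\sigma-\delta)\,\frac{2r\dot g+\delta g}{\Delta}=g,
$$
which expands to \eqref{third}. In the same way, the equation for $Z$ is $\Delta Z''+\delta Z'=\frac14Z$. It becomes
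$$
\big(2r\partial_\sigma+\tfrac\delta2\big)\,\frac{2r\dot f-\frac\delta2f}{\Delta}=\frac f4,
$$
which expands to \eqref{feq}.

Finally, $N=(\partial_G+\delta\partial_F)^3N=B+\delta^3A+3\delta(p+4u)$. By \eqref{vpm},
$$
B+\delta^3A=r^2p'+\delta^3\mu'/r=2\delta C\mu-\delta p .
$$
It remains to substitute $\mu=2\kappa a$ and $p=2\kappa b$.
\end{proof}

\begin{lemma}\label{unique}
For every $\delta\in\C$, equation \eqref{third} has a unique formal solution of the form $r=4\sigma^{-1}\exp\big(2\sum_{j\ge1}c_j\sigma^j\big)$. Its coefficients $c_j$ are polynomials in $\delta$.
\end{lemma}

\begin{proof}
We have $\dot\varphi=-\frac1{2\sigma}+\sum jc_j\sigma^{j-1}$, $g=-\frac12+O(\sigma)$, $C/S=1+O(\sigma^2)$ and $1/S=O(\sigma)$. So the difference of the two sides of \eqref{third} is $O(\sigma^{-1})$. Its coefficient of $\sigma^{j-2}$ is
$$
j^2(j-1)c_j+j^2c_j=j^3c_j
$$
plus a polynomial in $\delta,c_1,\dots,c_{j-1}$.
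\end{proof}

The series $r$ determines $\xi$ and $\kappa$ through \eqref{sk} and their leading terms. It then determines $u$ and $N$ through \eqref{uN}. Since $r^{-2}=O(\xi)$, the equation $Z''=r^{-2}(\frac12-\delta\partial_F)^2Z$ has exactly one solution in $\C[[\xi^{1/2}]]$ with constant term $1$.

The coefficients of all these series are polynomials in $\delta$. The same is true for the series \eqref{xP} and \eqref{YU}, with $\xi$ in place of $x$. To identify them we may therefore treat $\delta$ as a parameter and assume that
$$
\delta=\sin^2\zeta,\qquad 0<\zeta<\pi/2 .
$$
Then $T_j=2\cos2j\zeta$.

\subsection{The solution}\label{solution}
We use Jacobi's functions as in \cite{WW}, with nome $q^{1/2}$. Let $\theta_i=\theta_i(0)$, let $\kk=\theta_2^2/\theta_3^2$ and $\kk'=\theta_4^2/\theta_3^2$, and let $\sn,\cn,\dn$ be evaluated at $v=\theta_3^2\zeta$. Primes on theta functions denote derivatives in $\zeta$.

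\begin{proposition}\label{solve}
The solution from Lemma \ref{unique} is given by
$$
e^{-\sigma}=\kk'^2,\qquad \tanh\varphi=\dn,\quad\text{that is,}\quad r=\delta\,\frac{1+\dn}{1-\dn}.
$$
With $\Gamma=Ca-b$, it satisfies
\begin{equation}\label{first}
2\Gamma\dot g-(Cb-a)g=S\,(g^2+\tfrac14).
\end{equation}
\end{proposition}

\begin{proof}
Define $\sigma$ and $r$ by these formulas. Then $\sigma=16q^{1/2}+\dots$ and $\dn=1-8\delta q^{1/2}+\dots$, so $r=4/\sigma+\dots$.

Put $t=\kk^{-2}$ and $y=\cosh^2\varphi=(\kk\sn)^{-2}$. As a function of $v$, $y$ satisfies $y_v^2=4\kk^2y(y-1)(y-t)$, and our value of $v$ is a constant multiple of a period. By the theorem of Picard and Fuchs (see \cite{Ma}), $y(t)$ then solves the Painlev\'e VI equation
$$
y_{tt}=\frac{y_t^2}2\Big(\frac1y+\frac1{y-1}+\frac1{y-t}\Big)
-y_t\Big(\frac1t+\frac1{t-1}+\frac1{y-t}\Big)+\frac{y(y-1)}{2t(t-1)(y-t)} .
$$
We have $2y-1=C$, $2t-1=b/a$ and $\dot t=-t(t-1)=-1/(4a^2)$. So this equation becomes
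$$
(C-b/a)\,\ddot\varphi=S\dot\varphi^2+\frac{\dot\varphi}{2a^2}+\frac{S}{16a^2}.
$$
Substituting $\dot\varphi=g/(2a)$ and multiplying by $4a^2$, we obtain \eqref{first}. Using $\dot C=2S\dot\varphi$, $\dot S=2C\dot\varphi$ and $g=2a\dot\varphi$, we get the identity
$$
\frac d{d\sigma}\Big(\frac{2\Gamma\dot g-(Cb-a)g}S-g^2\Big)
=\frac{2\Gamma}S\Big(\ddot g-\frac g4-\dot\varphi\,\frac{2C\dot g+g}S\Big).
$$
Since $\Gamma=\cot^2\zeta\ne0$ at $\sigma=0$, equation \eqref{first} implies \eqref{third}.
\end{proof}

\begin{lemma}\label{square}
The series $f=(aS+2g)/\sqrt\Gamma$ solves \eqref{feq}, and
$$
-u=\tfrac14\kappa\,(Ca+b-f^2),\qquad N=-d\,u+d\,\kappa f^2 .
$$
\end{lemma}

\begin{proof}
We have $\dot\Gamma=\frac12(Cb-a)+Sg$. Differentiate $f$ twice, each time eliminating $\dot g$ by \eqref{first}. This gives
$$
\dot f=\frac{2Cg+bS}{4\sqrt\Gamma},\qquad \ddot f=\frac f{16}+\frac{\dot\varphi\,\dot\Gamma}{\sqrt\Gamma}.
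$$
The first formula shows that $(2C\dot f-\frac12f)/S=\dot\Gamma/\sqrt\Gamma$, so \eqref{feq} holds. Eliminating $\dot g$ from \eqref{uN} in the same way, we get
$$
\Gamma\,(Ca+b+4u/\kappa)=a^2S^2+4aSg+4g^2=\Gamma f^2 .
$$
This is the formula for $u$. Substituting it into \eqref{uN} gives the formula for $N$.
\end{proof}

\subsection{Product expansions}\label{products}
We have $d\sigma/d\log q=\frac12\theta_2^4$. So \eqref{sk} gives
$$
\frac{d\log\xi}{d\log q}=\delta\,\theta_3^4\,\frac{\dn}{\sn^2},\qquad
\frac{d\log\kappa}{d\log q}=-\frac{\theta_3^4}4\,\frac{(1-\dn)^2}{\sn^2}.
$$
Recall the classical Fourier series
$$
\theta_3^4\,\frac{\dn}{\sn^2}=\frac1\delta+4\sum_{j\ge1}\frac{jT_jq^j}{1+q^j},\qquad
\frac{\theta_3^4}{\sn^2}=\frac1\delta-4\sum_{j\ge1}\frac{jT_jq^j}{1-q^j}+c(q),
$$
where $c(q)$ does not depend on $\zeta$. The first series integrates to $\xi=q\prod(1+q^j)^{dT_j}$, as in \eqref{xP}. For $\kappa$, the part independent of $\zeta$ is fixed by the vanishing of $(1-\dn)^2/\sn^2$ at $\zeta=0$. Since $\theta_3\theta_4=\prod(1-q^j)^2(1+q^j)^{-2}$, we obtain
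$$
\kappa=4\prod_{j\ge1}\Big(\frac{1+q^j}{1-q^j}\Big)^{2T_j-4}=4P^2\theta_3^2\theta_4^2 .
$$

Next, $a=\kk^2/(2\kk')$ and $b=(1+\kk'^2)/(2\kk')$, so that
$$
\Gamma=\frac{\cn^2}{\kk'\sn^2},\quad Ca+b=\frac{\sn^{-2}+\kk'^2}{\kk'},\quad
aS+2g=\frac{\dn+2\,\partial_\sigma\!\dn}{\kk'\sn^2}.
$$
Here $\partial_\sigma$ is taken at fixed $\zeta$. In terms of the elliptic integrals $\mathsf K$, $\mathsf E$ and $\mathsf E(v)$ we have $v=2\mathsf K\zeta/\pi$, and \cite[\S710]{BF} gives
$$
\frac{\partial\dn}{\partial\kk^2}\Big|_v=\frac{\sn}{2\kk'^2}\big((\mathsf E(v)-\kk'^2v)\cn-\sn\dn\big),\qquad
\frac{d\mathsf K}{d\kk^2}=\frac{\mathsf E-\kk'^2\mathsf K}{2\kk^2\kk'^2}.
$$
As $d\kk^2/d\sigma=\kk'^2$, it follows that
$$
2\,\partial_\sigma\!\dn=\sn\cn\,\big(\mathsf E(v)-v\mathsf E/\mathsf K\big)-\sn^2\dn .
$$
Now $\mathsf E(v)-v\mathsf E/\mathsf K=\theta_3^{-2}\theta_4'(\zeta)/\theta_4(\zeta)$, and $\sn$ is proportional to $\theta_1(\zeta)/\theta_4(\zeta)$. Therefore
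$$
f=\frac1{\theta_3\theta_4}\,\frac{\theta_1'(\zeta)}{\theta_1(\zeta)} .
$$
The product formula $\theta_1(\zeta)=2q^{1/8}\sin\zeta\prod(1-q^j)\Delta_j$ yields
\begin{equation}\label{Yf}
\tfrac12\tan\zeta\cdot\kappa^{1/2}f=P\tan\zeta\,\frac{\theta_1'(\zeta)}{\theta_1(\zeta)}=Y .
\end{equation}

Finally, we use the identities
$$
\frac{\theta_3^4}{\sn^2}=\frac{\theta_4''}{\theta_4}-\Big(\frac{\theta_1'}{\theta_1}\Big)'(\zeta),\qquad
\theta_4^4=\frac{\theta_3''}{\theta_3}-\frac{\theta_2''}{\theta_2},
$$
and the heat equation $\theta_i''=-8q\,\partial_q\theta_i$. By Lemma \ref{square},
$$
-u=P^2\Big(\frac{\theta_3^4}{\sn^2}+\theta_4^4-\frac{\theta_1'(\zeta)^2}{\theta_1(\zeta)^2}\Big)
=8P^2\,q\,\partial_q\log\frac{\theta_1(\zeta)\,\theta_2}{\theta_3\theta_4}.
$$
The last quotient is $4q^{1/4}\sin\zeta\prod(1+q^j)^4\Delta_j$. Hence
\begin{equation}\label{uU}
-u=U .
\end{equation}

\section{Proof of Theorems \ref{complex}, \ref{real} and of Corollary \ref{growth}}\label{proofs}

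\subsection{Proof of Theorem \ref{complex}}
The second formula is \eqref{uU}. By \eqref{Yf},
$$
d\,\kappa f^2=16\cos^2\zeta\cdot Y^2=4(4-d)Y^2 .
$$
So the first formula follows from Lemma \ref{square}. As explained after Lemma \ref{unique}, both identities extend to all values of $d$. \qed

\subsection{Proof of Theorem \ref{real}}
Choose a marking in which $F$ is the fiber class. The frame is orthogonal to $F$ and $K$, so it lies in $D_n$. Extend $\e$ to $z$ by Lemma \ref{pin}, and put $z_i=z(E_i)=z(F-E_i)$.

The components of the $i$-th singular fiber are real if and only if $e_i$ is orthogonal to the frame. The other indices are grouped in pairs by the frame roots $\pm e_i\pm e_j$, and $z_i=-z_j$ in each pair. Hence $\nu=\sum z_i$. Conversely, by Lemma \ref{pin}, any signs $z_i$ which are opposite in each pair come from a Pin character with $\e(F)=1$. This shows that the values $\nu\in\{0,1\}$ can be attained.

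Since $|\nu|\le n-4$, each sign occurs at least twice among the $z_i$. We may assume that $z_1=-z_2=z_3=-z_4$. Then $(D_n,z)$ is admissible. By \eqref{transfer}, $\NN(m,e)=w(c)$ for the coset $c$ of degree $m$ with $c\cdot F=2e$. Its projection is $\frac12(m-de)F-eK$, which gives the stated product. Theorem \ref{general} now gives the tree rule and the vanishing for $k\ge2$. The element $s_{e_1+e_2}s_{e_1-e_2}$ multiplies $z(\beta)$ by $(-1)^{\beta\cdot F}$, so the sums with $\beta\cdot F$ odd vanish.

The formula for $\NN(2,e)$ follows from \eqref{Zu} and \eqref{uU}. By \eqref{Zu}, the series $\sum\NN(1,e)x^e$ solves the last equation in \eqref{wave}, and its constant term is $2\sum z_i=2\nu$. By Lemma \ref{square} and \eqref{Yf}, the solution with constant term $1$ is $Y$. \qed

\subsection{Proof of Corollary \ref{growth}}
Here $d<0$ and $T_j=\lambda^j+\lambda^{-j}$. The series \eqref{xP} and \eqref{YU} converge for $|q|<\lambda^{-1}$. The function
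$$
\frac{d\log x}{d\log q}=1+d\sum_{j\ge1}\frac{jT_jq^j}{1+q^j}
$$
decreases on $(0,\lambda^{-1})$. At $q=\lambda^{-2}$ it equals $1+d\sum j\lambda^{-j}=0$. So $x$ maps $[0,\lambda^{-2})$ onto $[0,\rho_n^{-1})$ with positive derivative, and $N$ and $U$ are analytic in $x$ along this interval. Their coefficients are non-negative, since $N_\beta\ge0$. By Pringsheim's theorem, their radii of convergence are at least $\rho_n^{-1}$.

The formulas of Section \ref{solution}, with $e^{2i\zeta}=\lambda$, hold for $|q|<\lambda^{-1}$ as identities between meromorphic functions of $q^{1/2}$. By the product formulas for $\theta_3(\zeta)$ and $\theta_4(\zeta)$, the function $\dn$ has a simple zero at $q^{1/2}=-\lambda^{-1}$. At this point $r=\delta$, while $\kappa$, $v_\pm$ and $g=a\dot r/r$ are finite and non-zero. By \eqref{u2g} and \eqref{vpm}, both $u''$ and $N'''=(v_+'-v_-')/r$ tend to infinity as $x\to\rho_n^{-1}$. So both radii equal $\rho_n^{-1}$. \qed

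\section{Proof of Theorem \ref{elliptic}}\label{ell}

\subsection{Preparation}
Let $R=\la F,O\ra^\perp=E_8$. It contains the frame of $X$. Extend $\e$ to a character $z:H\to\C^*$ equal to $-1$ on the frame. Together with the chosen roots of $\Lambda$, the frame gives eight pairwise orthogonal roots on which $z=-1$.

The lattice $E_8$ is generated by these eight roots and by the half-sums of certain quadruples of them. Hence $z=\pm1$ on all of $H$. All quadruples of orthogonal roots with half-sum in $E_8$ are equivalent under the Weyl group of $E_8$, so $(E_8,z)$ is admissible.

A coset with invariants $(m,h)$ projects to $mO+(m+h)F$, which gives the stated product. The tree rule and the vanishing follow from \eqref{transfer} and Theorem \ref{general}.

Write $|v|^2=-v^2$. Lemma \ref{cancel}, applied to $E_8$ and to $\Lambda$, gives
\begin{equation}\label{theta}
\sum_{v\in E_8}z(v)(-q)^{|v|^2/2}=\theta^8,\qquad \sum_{v\in\Lambda}\e(v)(-q)^{|v|^2/2}=\theta^{\,\rk\Lambda}.
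\end{equation}
On an elliptic surface with irreducible fibers the real lines are $L=O+v+\frac12|v|^2F$, $v\in\Lambda$ (see \cite{MW}), and $L\cdot O+1=\frac12|v|^2$. So the second identity is the last claim of the theorem.

\subsection{Degrees 1 and 2}
Take $G=2O+F$ and replace $Q^c$ by $q^{c\cdot G/2}=q^{h+m/2}$. Then $\partial_G=q\,\partial_q$ and $\partial_F=m/2$. Let $\mathcal E_2,\mathcal E_4,\mathcal E_6$ be the normalized Eisenstein series in $q^2$.

The classes of degree $1$ are $O+v+jF$, $v\in E_8$. By \cite{BL} and $\WW$-invariance, the Gromov--Witten invariant of such a class is the coefficient of $x^{j-|v|^2/2}$ in $\prod(1-x^i)^{-12}$. The mean value of $(\alpha\cdot v)^2$ over a Weyl orbit is $\frac14|v|^2$. Therefore
$$
N=\mathcal E_4/\eta^{12},\qquad u=-\tfrac18\,(\mathcal E_4)_G/\eta^{12}.
$$
With \eqref{Zu}, this gives the formula for $\NN(2,h)$.

Ramanujan's identities read
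$$
(\mathcal E_4)_G=\tfrac23(\mathcal E_2\mathcal E_4-\mathcal E_6),\quad
(\mathcal E_6)_G=\mathcal E_2\mathcal E_6-\mathcal E_4^2,\quad
(\eta^{12})_G=\mathcal E_2\,\eta^{12}.
$$
They give $p=-\mathcal E_6/\eta^{12}$ and $p_G=\mathcal E_4^2/\eta^{12}$. As $A=N$, Lemma \ref{null} yields
\begin{equation}\label{mlde}
(q\,\partial_q)^2Z=\tfrac14\,\mathcal E_4\,Z .
\end{equation}
A solution in $q^{-1/2}\Q[[q]]$ is determined by its first two coefficients.

The class $O$ gives $\NN(1,-1)=1$. For $h=0$ we have $240$ exceptional classes, which contribute $16$ by \eqref{theta}, and the class $O+F$. The latter counts plane cubics through eight real points, so $W=8$, and its sign is $z=-1$. Thus $\NN(1,0)=8$.

It remains to show that $f=\theta^4/\eta^6=q^{-1/2}(1+8q+30q^2+80q^3+\dots)$ solves \eqref{mlde}. It has weight $-1$. By Bol's identity, $\eta^6\big((q\,\partial_q)^2f-\frac14\mathcal E_4f\big)$ is a holomorphic modular form of weight $6$ for $\Gamma(2)$. The displayed coefficients show that it is $O(q^4)$. A non-zero form of this weight has only $3$ zeros, so it vanishes. \qed

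\section{Concluding remarks}

\subsection{Numerical checks}
The coefficients of $x^2$ in Tab.\,\ref{values} can be found directly. Elementary transformations reduce a class of degree $1$ with $\beta\cdot F=2$ to bidegree $(2,b)$ on $\P^1\times\P^1$ with $j=2b+3$ simple points. There are $2^{n-j}\binom nj$ such classes.

For $b=1,2,3,4$ the Gromov--Witten invariants are $1,12,96,640$. For $n=9,10,11$ the sums are $3840$, $21504$ and $114688$, in agreement with Theorem \ref{complex}.

For $b=1,2,3$ the Welschinger invariants are $1,8,48$. For $n=9$ and $\nu=1$, the sums of the signs $\prod z_i$ over the subsets with $j=5,7,9$ elements are $6,-4,1$. This gives
$$
16\cdot6-4\cdot4\cdot8+48=16,
$$
in agreement with Theorem \ref{real}.

\subsection{What is left open}
Theorem \ref{disconnected} reduces all invariants of a surface with disconnected real locus to those of degree $1$ and $2$. For an arbitrary blow-up with $K^2<0$ we do not have a closed formula for these initial values class by class. Theorem \ref{real} also leaves out the characters with $|\nu|\in\{n-2,n\}$. For them the pair $(D_n,z)$ need not be admissible, and the sums with many real points need not vanish.

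\end{document}
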